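\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POmega}{\mathrm{P\Omega}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\base}{\mathrm{b}}
\newcommand{\Height}{\mathrm{H}}
\newcommand{\Irred}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The height of a primitive group]{A short proof of the logarithmic bound on the height of a primitive permutation group}
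\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite primitive permutation group of degree $t$ which is not a large-base group. Gill, Lod\`a and Spiga proved that the height of $G$ is less than $9\log t$. We give a short proof of this theorem, in the stronger form that every irredundant base of $G$ has length less than $9\log t$.

The subspace actions of the classical groups are handled by two elementary lemmas, neither of which depends on the type of the subspace. The solution of Cameron's base size conjecture is not needed. If the known results on that conjecture are admitted, then the same argument also gives the bound $5\log t$ of Kelsey and Roney-Dougal.
\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

This paper concerns the length of chains of pointwise stabilizers in a primitive permutation group. Throughout, $G$ is a finite group acting on a set $\Omega$ of size $t\geq 2$, and logarithms are taken to base $2$.

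The subject goes back to Liebeck \cite{liebeck}, who showed that a primitive group has \emph{some} base of size less than $9\log t$, unless it lies in the following family.

\begin{defn}
A primitive group $G$ is \emph{large-base} if $\Alt(m)^r\leq G\leq \Sym(m)\wr\Sym(r)$ for some $m$ and some $r\geq 1$, and $G$ has the product action on $\Delta^r$, where $\Delta$ is the set of $k$-subsets of $\{1,\dots,m\}$ for some $k$.
\end{defn}

Gill, Lod\`a and Spiga \cite{gls} extended Liebeck's bound to all independent sets, and Kelsey and Roney-Dougal \cite{krd} extended it to all irredundant bases. Our aim is to give a simpler proof of these results.

\subsection{Definition of statistics}

Write $G_{(\Lambda)}$ for the pointwise stabilizer of $\Lambda\subseteq\Omega$. The set $\Lambda$ is a \emph{base} if $G_{(\Lambda)}=1$, and $\base(G)$ is the least size of a base. It is \emph{independent} if $G_{(\Gamma)}\neq G_{(\Lambda)}$ whenever $\Gamma\subsetneq\Lambda$, and the \emph{height} $\Height(G)$ is the greatest size of an independent set.

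A sequence of points $[\omega_1,\dots,\omega_k]$ is \emph{irredundant} if every step of its stabilizer chain
\[
G\geq G_{\omega_1}\geq G_{\omega_1,\omega_2}\geq\dots\geq G_{\omega_1,\dots,\omega_k}
\]
is strict; that is, if for each $i$ some element of $G$ fixes $\omega_1,\dots,\omega_{i-1}$ and moves $\omega_i$. The greatest length of such a sequence is denoted $\Irred(G)$ or $\Irred(G,\Omega)$. For a faithful action this is the greatest length of an irredundant base. Every ordering of an independent set is irredundant, so
\begin{equation}\label{eq: HI}
\Height(G)\leq\Irred(G).
\end{equation}

\subsection{Main results}

The following contains the main theorem of \cite{gls}, which is Theorem~1.3 there.

\begin{thm}\label{t: height}
If $G$ is primitive of degree $t$ and is not large-base, then
\[
\Height(G)\leq \Irred(G)<9\log t.
\]
\end{thm}

As explained in \cite{gls}, it follows that such a group has relational complexity less than $9\log t+1$. By quoting a deeper result at the very last step of the proof, we also recover \cite[Theorem~1.1]{krd}. This contains the second theorem of \cite{gls}, which gives $\Irred(G)<7\log t$ outside a larger exceptional family.

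\begin{thm}\label{t: irred}
If $G$ is primitive of degree $t$ and is not large-base, then $\Irred(G)<5\log t$.
\end{thm}

Like the earlier proofs, ours starts from the O'Nan--Scott Theorem and depends on the classification of finite simple groups. It is simpler in four respects.

\begin{enumerate}
\item One induction (Lemma~\ref{l: orbit}) bounds the orbit length of an \emph{arbitrary} subspace under a symplectic, unitary or orthogonal group. This replaces the case-by-case estimation of the degrees of the subspace actions.
\item Stabilizer chains of subspaces are bounded in a few lines (Lemma~\ref{l: subspaces}). The same lemma covers the action of a symplectic group on quadratic forms, which takes several pages in \cite{gls}.
\item Groups of simple and compound diagonal type are reduced at once to groups with a regular normal subgroup. No estimates for automorphism groups are needed there, and no small cases arise.
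\item For Theorem~\ref{t: height}, the order bound in Liebeck's original paper replaces the solution of Cameron's base size conjecture. We also make no machine calculations.
\end{enumerate}

Several ideas are borrowed, although we prove all that we need from \cite{gls} and \cite{krd}. Lemma~\ref{l: basic} and the arguments of \S\ref{s: regular} and \S\ref{s: product} are essentially in those papers. The idea of passing from a linear group to a vector space of linear maps is from \cite[\S7]{gls}. Lemma~\ref{l: subspaces} is a slightly weaker form of the upper bound in \cite[Theorem~3.1]{krd}, and we follow that paper in tracking the span of the subspaces and in the reduction from pairs of subspaces to single ones. The argument of \S\ref{s: diagonal} extends a device used in \cite{gls} when the socle has two factors. The module used in \S\ref{s: symp orth} is well known (see \cite[\S3]{hlm}). Finally, Lemma~\ref{l: orbit} is modelled on the familiar count of totally singular subspaces by means of a unipotent radical.

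\subsection{Structure of the paper}

Background is collected in \S\ref{s: lemmas}. In \S\S\ref{s: regular}--\ref{s: product} we reduce both theorems to almost simple groups. The standard actions of these are treated in \S\ref{s: standard}, and the proofs are completed in \S\ref{s: nonstandard}.

\section{Background lemmas}\label{s: lemmas}

Let $\ell(G)$ be the greatest length of a chain of subgroups of $G$, so that $\Irred(G)\leq\ell(G)\leq\log|G|$. Note that the stabilizer chain of \emph{any} sequence has at most $\Irred(G)$ strict steps, because the points responsible for those steps form an irredundant sequence.

\begin{lem}\label{l: basic}\leavevmode
\begin{enumerate}
\item If $K\leq G$, then $\Irred(K)\leq\Irred(G)$.
\item If $N\unlhd G$, then $\Irred(G)\leq\Irred(N)+\ell(G/N)$.
\item If $G$ is transitive, then $\Irred(G)\leq \ell(G_\omega)+1$. If also $|G|\leq t^{c+1}$, then $\Irred(G)\leq c\log t+1$.
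\end{enumerate}
\end{lem}

\begin{proof}
A sequence that is irredundant for $K$ is irredundant for $G$, which gives (1). If $G_i$ is a term of a stabilizer chain, then $|G_i|=|G_i\cap N|\,|G_iN/N|$. At a strict step one of the two factors decreases, which gives (2). For (3), discard the first step of the chain and use $|G_\omega|=|G|/t$.
\end{proof}

Cameron, Solomon and Turull \cite{cst} proved that $\ell(\Sym(r))=\lceil 3r/2\rceil-\beta(r)-1$, where $\beta(r)$ is the number of ones in the binary expansion of $r$. Hence, for all $r\geq1$,
\begin{equation}\label{eq: sym}
\ell(\Sym(r))+1<\tfrac32 r.
\end{equation}

We need only a coarse form of the O'Nan--Scott Theorem \cite{lps}.

\begin{thm}\label{t: ons}
Let $G$ be a primitive group on $\Omega$ with socle $N$, and let $\omega\in\Omega$. One of the following holds.
\begin{enumerate}
\item $G$ has a regular normal subgroup.
\item $N=T_1\times\dots\times T_r$, where the $T_i$ are isomorphic non-abelian simple groups, and there is a partition of $\{1,\dots,r\}$ into parts $J$ of size at least $2$ such that $N_\omega=\prod_J D_J$, with $D_J$ a full diagonal subgroup of $\prod_{j\in J}T_j$.
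\item There are an integer $r\geq1$ and an almost simple primitive group $A$ on a set $\Delta$, with socle $T$, such that $T^r\leq G\leq A\wr\Sym(r)$ in the product action on $\Omega=\Delta^r$.
\end{enumerate}
\end{thm}

\section{Groups with a regular normal subgroup}\label{s: regular}

The bound in this section does not require primitivity, a fact that we exploit in \S\ref{s: diagonal}.

\begin{prop}\label{p: regular}
If $G\leq\Sym(\Omega)$ has a regular normal subgroup $R$, then $\Irred(G)\leq\log t+1$.
\end{prop}

\begin{proof}
Let $[\omega_1,\dots,\omega_k]$ be irredundant. Identify $x\in R$ with the point $\omega_1^x$, so that $G_{\omega_1}$ acts on $R$ by conjugation. For $1\leq i\leq k$, the fixed points of $G_{\omega_1,\dots,\omega_i}$ then form a subgroup $R_i$ of $R$. As $\omega_{i+1}\in R_{i+1}\setminus R_i$, we have $R_1<\dots<R_k$, and so $2^{k-1}\leq|R|=t$.
\end{proof}

\section{Diagonal actions}\label{s: diagonal}

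We treat the simple and compound diagonal types together.

\begin{prop}\label{p: diagonal}
If $G$ is as in Theorem~\ref{t: ons}(2), then $\Irred(G)<2\log t$.
\end{prop}

\begin{proof}
Omit one index from each part $J$, and let $R$ be the product of the remaining factors $T_j$. Then $R\cap N_\omega=1$ and $RN_\omega=N$, so $R$ is regular. In particular $t=|R|\geq 60^{r/2}$, whence $\log t>2r$. Let $B$ be the kernel of the conjugation action of $G$ on $\{T_1,\dots,T_r\}$. Then $R\unlhd B$, so Lemma~\ref{l: basic}(2), Proposition~\ref{p: regular} and \eqref{eq: sym} give
\[
\Irred(G)\leq\Irred(B)+\ell(\Sym(r))<\log t+\tfrac32r<2\log t.\qedhere
\]
\end{proof}

\section{Product actions}\label{s: product}

For the rest of the paper $A$ is an almost simple primitive group with socle $T$ on a set $\Delta$ of size $s$, and $\delta\in\Delta$. Note that $s\geq5$.

\begin{prop}\label{p: product}
If $G$ is as in Theorem~\ref{t: ons}(3) and $\Irred(A,\Delta)\leq c\log s+1$, then $\Irred(G)<(c+1)\log t$.
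\end{prop}

\begin{proof}
The stabilizer in $A^r$ of a sequence of points of $\Delta^r$ is the direct product of the stabilizers in $A$ of its $r$ coordinate sequences. Along an irredundant sequence, the first point shrinks all $r$ factors, each later point shrinks at least one, and no factor shrinks more than $\Irred(A)$ times. Thus
\[
\Irred(A^r,\Delta^r)\leq r(\Irred(A)-1)+1\leq c\log t+1.
\]
By Lemma~\ref{l: basic} and \eqref{eq: sym} we get $\Irred(G)\leq\Irred(A\wr\Sym(r))<c\log t+\frac32r$, and $\log t=r\log s>2r$.
\end{proof}

\section{Almost simple groups: Standard actions}\label{s: standard}

When $T$ is classical, we write $V$ for its natural module, of dimension $n$ over $\Fq$, where $q=p^f$ and $p$ is prime. Thus $q$ is a square in the unitary case. As usual, $n\geq 2,3,4,7$ for linear, unitary, symplectic and orthogonal groups respectively, and $q$ is odd for orthogonal groups of odd dimension. The basic geometry of these groups, and the orders of $T$ and $\Out(T)$, can be found in \cite[Chapters~2 and~5]{kl}. An \emph{$m$-space} is a subspace of dimension $m$.

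\begin{defn}\label{d: standard}
We call $A$ \emph{standard} if, up to permutation isomorphism, one of the following holds.
\begin{enumerate}
\item $A$ is $\Alt(n)$ or $\Sym(n)$, acting on $k$-subsets or on partitions into parts of a fixed size.
\item $T$ is $\Sp_4(2^f)'$ or $\POmega_8^+(q)$.
\item $T=\PSL_n(q)$, and $\Delta$ is either the set of $m$-spaces, with $1\leq m\leq n/2$, or the set of pairs consisting of an $m$-space $U$ and an $(n-m)$-space $W$, with $1\leq m<n/2$, subject to one of the conditions $U<W$ and $V=U\oplus W$.
\item $T$ is symplectic, unitary or orthogonal, $T_\delta$ fixes an $m$-space $U$ with $1\leq m\leq n/2$, and either $T_\delta=T_U$ or $m=n/2$.
\item $T=\Sp_n(q)$ with $q$ even and $n\geq6$, and $T_\delta=\mathrm{O}^\pm_n(q)$.
\end{enumerate}
\end{defn}

This is the usual list (see \cite[\S3]{hlm} for the classical groups), slightly enlarged in (2) and (4) to include the actions that become primitive in the presence of a graph automorphism. Enlarging the list only weakens the results on non-standard groups quoted in \S\ref{s: nonstandard}. In this section we prove the following.

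\begin{prop}\label{p: standard}
If $A$ is standard, and is not $\Alt(n)$ or $\Sym(n)$ acting on $k$-subsets, then
\begin{equation}\label{eq: goal}
\Irred(A,\Delta)\leq4\log s+1.
\end{equation}
\end{prop}

By Lemma~\ref{l: basic}(3), the inequality \eqref{eq: goal} holds whenever $|A|\leq s^5$.

\subsection{Actions on partitions}

Let $\Delta$ be the set of partitions of $\{1,\dots,n\}$ into $a$ parts of size $b$, where $a,b\geq2$. We count these by repeatedly choosing the part that contains the least unused point. Since $\binom{2b-1}{b-1}\geq3^{b-1}$, by induction on $b$, we obtain
\[
s=\prod_{j=2}^a\binom{jb-1}{b-1}\geq3^{(a-1)(b-1)}\geq3^{n/4}.
\]
Now \eqref{eq: sym} gives $\Irred(A)<\frac32n<n\log3\leq4\log s$.

\subsection{Socles with exceptional graph automorphisms}

In case (2) of Definition~\ref{d: standard} we have $|A|<s^5$, as one sees by bounding $s$ from below by the minimal degree of $T$ (see \cite[Table~4]{gmps}). For $\Sp_4(2)'$ we have $s\geq6$ and $|A|\leq1440$. For $\Sp_4(q)$ with $q\geq4$ we have $s>q^3$ and $|A|<2fq^{10}$. For $\POmega_8^+(q)$ we have $s>q^6$ and
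\[
|A|\leq6fq^{12}(q^2-1)(q^4-1)^2(q^6-1)<q^{30},
\]
by evaluation if $q=2$, and because $6f\leq q^2$ otherwise. These socles are excluded for the rest of \S\ref{s: standard}.

\subsection{Stabilizer chains of subspaces}

The next lemma is our only tool for bounding $\Irred(T)$.

\begin{lem}\label{l: subspaces}
Let $V$ be any vector space of dimension $n$, and let $K$ be a subgroup of $\GL(V)$ or $\PGL(V)$. If a sequence $[U_1,\dots,U_k]$ of $m$-spaces is irredundant for $K$, then $k\leq(m+1)n$.
\end{lem}

\begin{proof}
We may assume that $K\leq\GL(V)$. Put $W_0=0$ and $W_i=U_1+\dots+U_i$, and choose $C_i\leq U_i$ with $W_i=W_{i-1}\oplus C_i$. Then $W_k=C_1\oplus\dots\oplus C_k$, so at most $n$ of the $C_i$ are non-zero. For $0\leq i\leq k$ define
\[
X_i=\{x\in\Hom(W_k,V)\mid C_jx\leq U_j\text{ for all }j,\text{ and }U_jx\leq U_j\text{ for all }j\leq i\}.
\]
These form a descending chain of vector spaces, and $X_0\cong\bigoplus_j\Hom(C_j,U_j)$ has dimension at most $mn$.

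Suppose that $C_i=0$, so that $U_i\leq W_{i-1}$. Take $g\in K$ fixing $U_1,\dots,U_{i-1}$ and moving $U_i$. Let $x\in\Hom(W_k,V)$ agree with $g$ on $W_{i-1}$ and vanish on $C_j$ for all $j>i$. Then $x\in X_{i-1}$, whereas $U_ix=U_ig\not\leq U_i$. Thus $X_{i-1}>X_i$. It follows that at most $mn$ of the $C_i$ are zero.
\end{proof}

We pass from $T$ to $A$ as follows.

\begin{lem}\label{l: criterion}
Let $T$ be classical. If $s\geq q^d$ and $\Irred(T,\Delta)\leq4d$ for some real $d\geq1$, then \eqref{eq: goal} holds.
\end{lem}

\begin{proof}
For the socles still under consideration, $|\Out(T)|\leq2$ if $q=2$, and $|\Out(T)|\leq q^2$ otherwise \cite[Table~5.1.A]{kl}. In both cases $|\Out(T)|\leq q^4/8$, so Lemma~\ref{l: basic}(2) gives
\[
\Irred(A)\leq4d+4(\log q-1)+1\leq4d\log q+1\leq4\log s+1.\qedhere
\]
\end{proof}

\subsection{The linear groups}

Consider case (3) of Definition~\ref{d: standard}. There are at least $q^{m(n-m)}$ subspaces of dimension $m$, and $(m+1)n\leq2m\cdot2(n-m)$. So Lemmas~\ref{l: subspaces} and~\ref{l: criterion}, with $d=m(n-m)$, settle the action on $m$-spaces.

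Now let $\Delta$ consist of pairs $(U,W)$. An $m$-space lies in at least $q^{m(n-2m)}$ subspaces of dimension $n-m$, and has at least that many complements. Hence $s\geq q^d$, where $d=m(2n-3m)$. A strict step in the stabilizer chain of a sequence of pairs is a strict step for the first components or for the second. Moreover, to fix $W$ is to fix its annihilator, an $m$-space of $V^*$. So Lemma~\ref{l: subspaces} gives $\Irred(T,\Delta)\leq2(m+1)n$. As $n\geq2m+1$, we have
\[
2d-(m+1)n=(3m-1)n-6m^2\geq m-1\geq0,
\]
and Lemma~\ref{l: criterion} applies.

\subsection{Symplectic groups acting on quadratic forms}\label{s: symp orth}

In case (5), let $\varphi$ be the symplectic form, and let $Y$ be the space of quadratic forms on $V$ whose polar form is a scalar multiple of $\varphi$. A member of $Y$ is specified by this scalar and its values on a basis, so $Y$ is a $T$-module of dimension $n+1$. The group $T_\delta$ is the stabilizer of some $\theta\in Y$ with polar form $\varphi$. No other multiple of $\theta$ has this polar form, so $T_\delta$ is also the stabilizer of the $1$-space $\langle\theta\rangle$. Lemma~\ref{l: subspaces} therefore gives $\Irred(T,\Delta)\leq2(n+1)\leq4(n-2)$. Since $s=\frac12q^{n/2}(q^{n/2}\pm1)\geq q^{n-2}$, Lemma~\ref{l: criterion} applies.

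\subsection{The other classical actions}

It remains to consider case (4), for which we need a lower bound on $s$. For the purposes of induction, let $V$ be a non-degenerate symplectic, unitary or orthogonal space of any dimension $n$ over $\Fq$, and put $\eps=1$, $0$ or $-1$ respectively. A non-zero vector is \emph{singular} if it spans a totally singular subspace. The singular vectors span $V$ if $n\geq3$, and also if $n=2$ and $\eps\neq-1$.

For a singular vector $e$, let $Q_e$ be the group of isometries that fix $e$ and act trivially on $e^\perp/\langle e\rangle$. This is the unipotent radical of the stabilizer of $\langle e\rangle$, and
\[
|Q_e|=q^{\,n-(3-\eps)/2}.
\]
Let $E(V)$ be the group generated by all the $Q_e$. When $V$ is the natural module of $T$, the image of $E(V)$ in $\PGL(V)$ lies in $T$.

\begin{lem}\label{l: orbit}
Let $U$ be any $m$-space of $V$, where $m\leq n/2$. The orbit of $U$ under $E(V)$ has length at least $q^{d(n,m)}$, where
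\[
d(n,m)=\tfrac12m(2n-3m+\eps).
\]
\end{lem}

\begin{proof}
We use induction on $m$. We may assume that $d(n,m)>0$, so $m\geq1$ and the singular vectors span $V$.

First we find a singular vector $e\notin U\cup U^\perp$. If $U$ contains no singular vector, then any singular vector outside $U^\perp$ will do. If $x\in U$ is singular, take $v$ outside the two proper subspaces $U$ and $x^\perp$. As $(v,x)\neq0$, some vector $e=v+\lambda x$ is singular. It lies neither in $U$ nor in $x^\perp$, and $x^\perp\geq U^\perp$.

Next, $Q_e$ acts semiregularly on $V\setminus e^\perp$. Indeed, if $g\in Q_e$ fixes $u\notin e^\perp$, then $g$ is trivial on the non-degenerate plane $P=\langle e,u\rangle$, and $wg-w\in P^\perp\cap\langle e\rangle=0$ for all $w\in P^\perp$. The stabilizer of $U$ in $Q_e$ preserves the set $\{u\in U\mid(u,e)=1\}$, which has size $q^{m-1}$, and so has order at most $q^{m-1}$. Hence
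\[
|U^{Q_e}|\geq q^{\,n-m-(1-\eps)/2}=q^{\,d(n,m)-d(n-2,m-1)}.
\]

Finally, let $V'=e^\perp/\langle e\rangle$, a space of the same kind as $V$ and of dimension $n-2$. For $Z\leq V$, let $Z'$ be the image of $Z\cap e^\perp$ in $V'$. By the choice of $e$ we have $\dim U'=m-1$. Let $L$ be the stabilizer of $e$ in $E(V)$. Identifying $V'$ with the orthogonal complement of a non-degenerate plane containing $e$, we see that the group induced by $L$ on $V'$ contains $E(V')$. So $|(U')^L|\geq q^{d(n-2,m-1)}$ by induction. The map $Z\mapsto Z'$ from $U^L$ onto $(U')^L$ is $L$-equivariant, so its fibres have equal size, and the fibre through $U$ contains $U^{Q_e}$. Thus $|U^L|\geq|U^{Q_e}|\,|(U')^L|\geq q^{d(n,m)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: standard}]
Only case (4) is left. Put $d=d(n,m)$, so that $s\geq|U^T|\geq q^d$ by Lemma~\ref{l: orbit}.

If $n\geq2m+2$, then $\Delta$ can be identified with $U^T$, and
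\[
4d-(m+1)n\geq(3m-1)n-6m^2-2m\geq2m-2\geq0.
\]
So Lemmas~\ref{l: subspaces} and~\ref{l: criterion} give \eqref{eq: goal}.

Otherwise we show that $|A|<s^5$. Put $D=\frac12n(n+\eps)$. The order formulae give $|\Aut(T)|<2fq^D\leq q^{D+1}$, so it suffices that $5d-D\geq1$. We have
\[
2(5d-D)=\begin{cases}
m(m+3\eps),&\text{if }n=2m;\\
m(m+3)+(1+\eps)(3m-1),&\text{if }n=2m+1.
\end{cases}
\]
Both expressions are at least $4$, because in the first $m\geq2$, and $m\geq4$ if $\eps=-1$.
\end{proof}

\section{Almost simple groups: Non-standard actions}\label{s: nonstandard}

For Theorem~\ref{t: height}, all we need to know about the non-standard groups is Liebeck's bound on their order \cite{liebeck} (see also the account in \cite{burness_survey}).

\begin{thm}\label{t: order}
If $A$ is an almost simple primitive group of degree $s$ that is not standard, then $|A|\leq s^9$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t: height}]
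By \eqref{eq: HI} it is enough to bound $\Irred(G)$. In cases (1) and (2) of Theorem~\ref{t: ons}, Propositions~\ref{p: regular} and~\ref{p: diagonal} give $\Irred(G)\leq2\log t$. In case (3), as $G$ is not large-base, $A$ is not an alternating or symmetric group acting on $k$-subsets. Therefore $\Irred(A)\leq8\log s+1$, by Proposition~\ref{p: standard} if $A$ is standard, and by Theorem~\ref{t: order} and Lemma~\ref{l: basic}(3) if not. Proposition~\ref{p: product} now gives $\Irred(G)<9\log t$.
\end{proof}

To obtain the constant $5$, we replace Theorem~\ref{t: order} by the following result. It combines the solution of Cameron's conjecture \cite{burness_classical, bgs, bls, bow} with \cite[Theorem~1]{burness_six}.

\begin{thm}\label{t: base}
If $A$ is not standard, then $\base(A)\leq5$, unless one of the following holds.
\begin{enumerate}
\item $(A,s)$ is $(\mathrm{M}_{23},23)$ or $(\mathrm{M}_{24},24)$.
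\item $(A,s)$ is $(\mathrm{Co}_3,276)$, $(\mathrm{Co}_2,2300)$ or $(\mathrm{Fi}_{22}.2,3510)$.
\item $T=E_6(q)$ and $A_\delta$ is a parabolic subgroup $P_1$ or $P_6$, or $T=E_7(q)$ and $A_\delta$ is a parabolic subgroup $P_7$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t: irred}]
Arguing as in the previous proof, we need only check \eqref{eq: goal} when $A$ is not standard. In case (1) of Theorem~\ref{t: base}, $|A_\delta|$ divides $|\mathrm{M}_{23}|=2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23$, so $\ell(A_\delta)\leq13<4\log s$ and Lemma~\ref{l: basic}(3) applies.

In every other case $|A|\leq s^5$. This is clear if $\base(A)\leq5$. In case (2), $|\mathrm{Co}_3|<10^{12}<276^5$, and the other two groups have order less than $10^{15}$. In case (3), $|A|<2fq^{78}$ and $s>q^{16}$ for $E_6(q)$, while $|A|<fq^{133}$ and $s>q^{27}$ for $E_7(q)$.
\end{proof}

\end{document}
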